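\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\def\Ka{{\cal K}}
\def\Aa{{\cal A}}
\def\Ba{{\cal B}}
\def\Da{{\cal D}}
\def\id{{\bf id}}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}

\newcommand\qed{\hfill\vrule width2mm height2mm depth0mm\par\medskip}
\newcommand\proof{\noindent{\bf Proof. }}
\newcommand\myker{{\hbox{\bf Ker}\;}}
\newcommand\im{{\hbox{\bf Im}\;}}

\title{On the Theorems of Irmatov and Mishchenko
on Compact and Fredholm Operators over C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short proofs are given for the two main results of A.~A.~Irmatov and
A.~S.~Mishchenko on operators which are not assumed to have an adjoint.
The decomposition of a Fredholm operator over a unital $C^*$--algebra
into an isomorphism and a finitely generated operator is read off from
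one explicit generalized inverse.

For the algebra of continuous functions on a compact space, the
description of compact operators by means of the $IM$-topology is
deduced from one operator identity and one lemma on sequences of
operators in a Hilbert space. This proof uses neither Fredholm theory
nor the $F$-topology.
\end{abstract}

\section{Introduction}

The construction of twisted $K$-theory by M.~Atiyah and G.~Segal
\cite{AS} involves families of Fredholm operators which need not be
norm continuous, and whose adjoint families need not be continuous even
in the strong topology. Over a compact space $X$ such a family is an
operator on the module $l_2(C(X))$, possibly without an adjoint.

In the paper \cite{IM} A.~A.~Irmatov and A.~S.~Mishchenko adapted the
Fredholm theory of \cite{MF} to this situation. They enlarged the ideal
of compact operators and proved two main results. By the first one
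\cite[Theorem 5]{IM}, an operator invertible modulo the enlarged ideal
has inner and external Noether decompositions. By the second one
\cite[Theorem 8]{IM}, the compact operators over $C(X)$ are exactly the
families continuous in a certain topology, called the $IM$-topology.
The first result was extended to semi-Fredholm operators by
S.~Ivkovi\'c \cite[Section 4]{Iv}, who follows the original argument.
Geometric descriptions of the enlarged ideal were recently given by
D.~Fufaev and E.~Troitsky \cite{FT}. We know of no proof of the second
result other than the original one.

Our aim is to give simpler proofs of both results in full generality
(Theorems \ref{thmF} and \ref{thmIM} below). No result of the papers
cited here is assumed. Apart from the Neumann series, the tools are the
open mapping theorem and the Banach--Steinhaus theorem.

In \cite{IM} the first result is obtained by decomposing the products
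of the operator with its parametrix in both orders and comparing the
decompositions. We instead correct the parametrix to a generalized
inverse, which gives the diagonal form at once. Generalized inverses are
a classical tool around Atkinson's theorem; for adjointable operators on
Hilbert modules see \cite{Ex}.

The proof in \cite{IM} that a compact operator gives an $IM$-continuous
family rests on Irmatov's theorem \cite{Irm}, which describes Fredholm
operators over $C(X)$ through the $F$-topology. We replace that theorem
by the identity (\ref{eqId}), which exhibits the invertible operator
required by the definition of the $IM$-topology. The identity and the
estimate following it are adapted from the approximation theory of
integral equations developed by H.~Brakhage \cite{Br}, P.~M.~Anselone
and R.~H.~Moore \cite{AM}; see also \cite{AP}.

For the converse implication we keep the plan of \cite{IM}: one
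constructs an invertible operator whose perturbations by tails of the
family have kernels, and then passes to a cluster point in $X$. The
simplification lies in the construction, which is a gliding hump
argument in the spirit of \cite{BP}. Our operator is a block diagonal
operator plus a small one. So the upper and lower estimates for
non-orthogonal sums, and the extension of an isomorphism from a
subspace, are no longer needed.

\section{Compact Operators over a $C^*$--algebra}

Let $A$ be a unital $C^*$--algebra, and let $l_2(A)$ be the standard
left Hilbert $A$--module. By an $A$--operator we mean a bounded
$A$--linear map. Finite generation of modules is understood in the
algebraic sense. Denote by $p_n$ the projector onto the submodule
$L_n(A)\cong A^n$ of the first $n$ coordinates, and put $q_n=\id-p_n$.
Then $\|q_n\|\leq 1$, and $q_n\xi\to 0$ for each $\xi\in l_2(A)$.

\begin{df} {\rm \cite{IM}}
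An $A$--operator on $l_2(A)$ is finitely generated if it equals $f_2f_1$
for some $A$--operators $f_1:l_2(A)\to M$ and $f_2:M\to l_2(A)$, where
$M$ is a finitely generated Hilbert $A$--module. Norm limits of
finitely generated $A$--operators are called compact.
\end{df}

The following criterion is \cite[Theorem 2]{IM}. We include a proof.

\begin{lm}\label{lmTail}
An $A$--operator $K$ on $l_2(A)$ is compact iff $\|q_nK\|\to 0$.
\end{lm}
\proof If $\|q_nK\|\to0$, then $K$ is the limit of the finitely
generated operators $p_nK$. For the converse, note that the condition
$\|q_nK\|\to0$ passes to norm limits, so we may take $K=f_2f_1$ as
above. Let $m_1,\ldots,m_r$ generate $M$. By the open mapping theorem
for the surjection $A^r\to M$, there is a constant $c$ such that every
$f_1(\xi)$ with $\|\xi\|\leq1$ has the form $\sum a_jm_j$ with
$\|a_j\|\leq c$. Hence $\|q_nK\|\leq c\sum_j\|q_nf_2(m_j)\|\to0$.
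\qed

\section{Decomposition of Fredholm Operators}

\begin{df} {\rm \cite{IM}}
An $A$--operator $F$ on $l_2(A)$ is Fredholm if $\id-FG$ and $\id-GF$
are compact for some $A$--operator $G$.
\end{df}

\begin{df} {\rm \cite{IM}}
An inner Noether decomposition of $F$ is a pair of splittings
$l_2(A)=M_1\oplus N_1=M_2\oplus N_2$ into closed submodules, not
necessarily orthogonal, such that $N_1$ and $N_2$ are finitely
generated and $F$ maps $M_1$ isomorphically onto $M_2$. An external
Noether decomposition of $F$ is an invertible $A$--operator
$$
\begin{pmatrix}F&E_2\\E_3&0\end{pmatrix}:
l_2(A)\oplus X_1\longrightarrow l_2(A)\oplus X_2
$$
with finitely generated Hilbert $A$--modules $X_1$ and $X_2$.
\end{df}

\begin{thm}\label{thmF}
Every Fredholm $A$--operator $F$ has an inner and an external Noether
decomposition. The inner one can be chosen so that
$$
F=\begin{pmatrix}F_1&0\\0&F_4\end{pmatrix}:
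M_1\oplus N_1\longrightarrow M_2\oplus N_2,
$$
where, for some $n$, $N_2=L_n(A)$ and $N_1$ is isomorphic to a direct
summand of $A^{2n}$.
\end{thm}
\proof Put $K'=\id-FG$ and $K''=\id-GF$. By Lemma \ref{lmTail} there is
$n$ such that $\|qK'\|<1$ and $\|qK''\|<1$, where $q=q_n$ and $p=p_n$.
Since $qFG=q(\id-qK')$, the operator
$$
T=G(\id-qK')^{-1}q
$$
satisfies
\begin{equation}\label{eqT}
qFT=q,\qquad Tq=T,\qquad\hbox{and hence}\qquad TFT=TqFT=T.
\end{equation}
Thus $TF$ and $FT$ are idempotents. Put
$$
M_1=\im TF,\quad N_1=\myker TF,\quad M_2=\im FT,\quad N_2=\myker FT.
$$
The operator $F$ is diagonal because $F(TF)=(FT)F$, and $T|_{M_2}$ is
inverse to its block $F_1:M_1\to M_2$. The first two equalities in
(\ref{eqT}) give $N_2=\myker q=L_n(A)$.

If $\xi\in N_1$, then $F\xi\in N_2$, so
$\xi=GF\xi+K''\xi=GpF\xi+pK''\xi+qK''\xi$. In other words,
$$
\xi=(\id-qK'')^{-1}(GpF\xi+pK''\xi).
$$
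Therefore the map $N_1\to L_n(A)\oplus L_n(A)$,
$\xi\mapsto(pF\xi,pK''\xi)$, has the left inverse
$(\eta,\zeta)\mapsto(\id-TF)(\id-qK'')^{-1}(G\eta+\zeta)$. So $N_1$ is
isomorphic to a direct summand of $A^{2n}$, and in particular is
finitely generated.

For the external decomposition we take, as in \cite{IM}, $X_1=N_2$ and
$X_2=N_1$, with the inclusion as $E_2$ and with $E_3=\id-TF$. The
resulting operator is the direct sum of $F_1$ and the invertible matrix
$\left(\begin{smallmatrix}F_4&\id\\ \id&0\end{smallmatrix}\right):
N_1\oplus N_2\to N_2\oplus N_1$.
\qed

\section{Compact Operators over Commutative $C^*$--algebras}

Now let $X$ be a compact Hausdorff space and $\Aa=C(X)$. Let $H$ be a
Hilbert space with an orthonormal basis $e_1,e_2,\ldots$. We write
$\Ba(H)$, $\Ka(H)$ and $GL(H)$ for the bounded, the compact and the
invertible operators on $H$. Let $P_n$ be the orthogonal projector onto
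the span of $e_1,\ldots,e_n$, and let $Q_n=\id-P_n$, $n\geq0$. The
module $l_2(\Aa)$ is the space of continuous maps $X\to H$ with the
supremum norm, and $q_n$ acts pointwise as $Q_n$.

We recall the correspondence between operators and families
\cite{Fr}. For an $\Aa$--operator $K$ put $K_xa=(Ka)(x)$, where $a\in H$
is regarded as a constant map. The family $\Da(K):x\mapsto K_x$ is
strongly continuous, and $\|K_x\|\leq\|K\|$. The formula
$(K\varphi)(x)=K_x\varphi(x)$ holds on each $L_n(\Aa)$ by
$\Aa$--linearity, and hence on $l_2(\Aa)$ by density. Conversely, a
strongly continuous family is bounded by the Banach--Steinhaus theorem,
and so defines an $\Aa$--operator by the same formula. It follows that
$\|K\|=\sup_x\|K_x\|$, and Lemma \ref{lmTail} takes the form
\begin{equation}\label{eqTail}
K\hbox{ is compact}\quad\Longleftrightarrow\quad
\|q_nK\|=\sup_{x\in X}\|Q_nK_x\|\to0 .
\end{equation}

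\begin{df} {\rm \cite{IM}}
For $\varepsilon>0$, $n\geq 0$, $S\in GL(H)$ and $C\in\Ka(H)$, let
$U_{\varepsilon,n,S,C}$ be the set of those $B\in\Ka(H)$ for which
$$
\|R(S+Q_nB)-(S+Q_nC)\|<\varepsilon\quad\hbox{for some }R\in GL(H).
$$
The $IM$-topology on $\Ka(H)$ is generated by the strongly open sets
together with all the sets
$U_{\varepsilon,S,C}=\bigcap_{n\geq0}U_{\varepsilon,n,S,C}$.
\end{df}

In particular, every $IM$-continuous map $X\to\Ka(H)$ is strongly
continuous, and so equals $\Da(K)$ for a unique $\Aa$--operator $K$.

\begin{lm}\label{lmHump}
Let $\{T_n\}$ be a bounded sequence in $\Ba(H)$ such that $T_n\to0$ and
$T_n^*\to0$ strongly, but $\|T_n\|\not\to0$. Then there is $S\in GL(H)$
such that $\myker(S+T_n)\neq0$ for infinitely many $n$.
\end{lm}
\proof After passing to a subsequence and rescaling, we may assume that
$\|T_n\|\geq3$ for all $n$. For each orthogonal projector $E$ of finite
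rank we have $\|T_nE\|\to0$ and $\|ET_n\|=\|T_n^*E\|\to0$.

Start with $E_1=0$ and $n_0=0$. Given an orthogonal projector $E_k$ of
finite rank, choose $n_k>n_{k-1}$ with $\|T_{n_k}E_k\|<1$ and
$\|E_kT_{n_k}\|<2^{-k}$. Then $\|T_{n_k}(\id-E_k)\|>2$, so there is a
unit vector $w_k\perp\im E_k$ with $\|T_{n_k}w_k\|>2$. Write
$$
T_{n_k}w_k=h_k+r_k,\qquad h_k\perp\im E_k,\quad r_k\in\im E_k .
$$
Then $\|r_k\|<2^{-k}$ and $1\leq\|h_k\|\leq\sup_n\|T_n\|$. Let $V_k$ be
the span of $w_k$ and $h_k$, and let $E_{k+1}$ be the orthogonal
projector onto $\im E_k\oplus V_k$.

The spaces $V_k$ are pairwise orthogonal. Let $S_0$ act on each $V_k$ as
$\|h_k\|$ times a unitary operator of $V_k$ taking $w_k$ to
$h_k/\|h_k\|$, and as the identity on the orthogonal complement of all
the $V_k$. Then $S_0\in GL(H)$ and $\|S_0^{-1}\|\leq1$. Since
$\sum_k\|r_k\|<1$, the operator
$$
S=-S_0-\sum_k\langle\,\cdot\,,w_k\rangle r_k
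$$
is invertible too, and $Sw_k=-h_k-r_k=-T_{n_k}w_k$ for all $k$.
\qed

\begin{thm}\label{thmIM}
An $\Aa$--operator $K$ on $l_2(\Aa)$ is compact iff $\Da(K)$ takes
values in $\Ka(H)$ and is continuous in the $IM$-topology.
\end{thm}
\proof Let $K$ be compact. By (\ref{eqTail}) each $K_x$ is compact. As
$\Da(K)$ is strongly continuous, we have only to show that the preimage
of each $U_{\varepsilon,S,C}$ is open.

For all large $n$ both $\|Q_nC\|$ and $\|q_nK\|$ are less than
$\|S^{-1}\|^{-1}$. For such $n$ the operators $S+Q_nC$ and $S+Q_nK_x$
are invertible, and the choice $R=(S+Q_nC)(S+Q_nK_x)^{-1}$ shows that
$K_x\in U_{\varepsilon,n,S,C}$ for every $x$. Only finitely many $n$
remain, so it suffices to show that the preimage of a single
$U_{\varepsilon,n,S,C}$ is open.

Put $B_x=Q_nK_x$, and suppose that
$\|R_0(S+B_{x_0})-(S+Q_nC)\|<\varepsilon$ for some $R_0\in GL(H)$. With
$D_x=(B_x-B_{x_0})S^{-1}$ we have the identity
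\begin{equation}\label{eqId}
(\id-D_x)(S+B_x)=S+B_{x_0}-D_xB_x .
\end{equation}
The operators $D_x$ are bounded by $d=2\|K\|\,\|S^{-1}\|$ and tend to
zero strongly as $x\to x_0$. So $\|D_xP_m\|\to0$ for each fixed $m$.
Inserting $\id=P_m+Q_m$, we get
$$
\sup_{y\in X}\|D_xB_y\|\leq\|D_xP_m\|\,\|K\|+d\,\|q_mK\| .
$$
Choosing first $m$ large and then $x$ close to $x_0$, we see that the
left side tends to zero as $x\to x_0$. Hence
$D_x^2=(D_xB_x-D_xB_{x_0})S^{-1}$ tends to zero in norm. For $x$ near
$x_0$, therefore, $\id-D_x^2$ is invertible, and so is $\id-D_x$. By
(\ref{eqId}), $R_0(\id-D_x)(S+B_x)$ tends to $R_0(S+B_{x_0})$ in norm.
Thus the choice $R=R_0(\id-D_x)$ shows that
$K_x\in U_{\varepsilon,n,S,C}$ for all $x$ near $x_0$.

\medskip

Conversely, let $\Da(K):X\to\Ka(H)$ be $IM$-continuous, and suppose that
$K$ is not compact. By (\ref{eqTail}) there are points $x_n\in X$ such
that the operators $T_n=Q_nK_{x_n}$ do not tend to zero in norm. For
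each $a\in H$ we have
$$
\|T_na\|\leq\|q_n(Ka)\|\to0,\qquad
\|T_n^*a\|\leq\|K\|\,\|Q_na\|\to0 .
$$
Lemma \ref{lmHump} gives $S\in GL(H)$, an infinite set $I$ of indices,
and unit vectors $w_n$ such that $(S+Q_nK_{x_n})w_n=0$ for $n\in I$.

Let $x_0$ be a cluster point of the sequence $\{x_n\}_{n\in I}$. Put
$C=K_{x_0}$ and $\varepsilon=\frac12\|S^{-1}\|^{-1}$. The open set
$U_{\varepsilon,S,C}$ contains $C$. Hence
$K_{x_n}\in U_{\varepsilon,S,C}\subset U_{\varepsilon,n,S,C}$ for
infinitely many $n\in I$. For these $n$, evaluate the inequality
defining $U_{\varepsilon,n,S,C}$ on the vector $w_n$. The term
containing $R$ vanishes, and we obtain
$$
\varepsilon>\|(S+Q_nC)w_n\|\geq2\varepsilon-\|Q_nC\| .
$$
This is impossible for large $n$, since $C$ is compact and so
$\|Q_nC\|\to0$.
\qed

\begin{rem}\rm
A bounded subset of $H$ is relatively compact iff $Q_n\to0$ uniformly
on it. So (\ref{eqTail}) and Theorem \ref{thmIM} say that a family over
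$X$ is $IM$-continuous iff it is strongly continuous and collectively
compact in the sense of \cite{AP}, that is, the union of the images of
the unit ball is relatively compact. This explains why the method of
\cite{Br,AM} applies here.
\end{rem}

\end{document}
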